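\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\bu{\mathbf{u}}
\def\bw{\mathbf{w}}
\def\bH{\mathbf{H}}
\def\Ec{\mathcal{E}}
\def\Sc{\mathcal{S}}
\def\Zc{\mathcal{Z}}
\def\Rc{\mathcal{R}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\sg{\widehat{\nabla}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Perfect elastostatic cloaking with symmetric elasticity tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a spherical cavity in a homogeneous isotropic body, in two or three dimensions, can be hidden exactly from all static measurements by an arbitrarily thin shell of classical elastic material. The tensor of the shell has the major and minor symmetries, is positive definite at every point, and degenerates only at the boundary of the shell. Since changes of variables destroy the minor symmetries, we instead cancel the elastic moment tensors (EMTs) one order at a time. Thin stacks of anisotropic layers act on one spherical mode while leaving all lower modes almost unchanged, and an explicit first-variation formula removes the remaining error. With finitely many layers and bounded, uniformly positive moduli, the construction gives EMT-vanishing structures of every order. It also hides arbitrary objects to any prescribed accuracy within the same shell.
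\end{abstract}

\section{Introduction}
Let $d\in\{2,3\}$, and let $\R^d$ be filled with a homogeneous isotropic material whose elasticity tensor $\CC_0$ has Lam\'e constants with $\mu>0$ and $d\lambda+2\mu>0$. Fix $0<a<b$, and write $B_r$ for the ball of radius $r$ about the origin. We remove $B_a$ and replace the material in the shell $S=\{a<|x|<b\}$ by another one. Let $\CC$ be the resulting tensor, so that $\CC=\CC_0$ outside $B_b$, and let $\sg$ be the symmetric gradient. Given a background field $\bH$ with $\nabla\cdot(\CC_0\sg\bH)=0$ in $\R^d$, the displacement solves
\begin{equation}\label{eq:main}
\begin{cases}
\nabla\cdot(\CC\sg\bu)=0&\text{in }\R^d\setminus\overline{B_a},\\
(\CC\sg\bu)x=0&\text{on }\p B_a,\\
\bu(x)-\bH(x)=O(|x|^{1-d})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
The multipole coefficients of $\bu-\bH$ are given by the elastic moment tensors (EMTs) \cite{AK}. The shell is a \emph{perfect cloak} if $\bu=\bH$ outside $B_b$ for every $\bH$. We ask whether a perfect cloak can be made of classical elastic material, that is, with
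\begin{equation}\label{eq:sym}
C_{ijpq}=C_{pqij}=C_{jipq},\qquad \CC\eps:\eps>0\quad\text{for every symmetric }\eps\ne0.
\end{equation}

For the conductivity equation, Greenleaf--Lassas--Uhlmann obtained perfect cloaks from a singular change of variables \cite{GLU}, and Kohn--Shen--Vogelius--Weinstein analyzed their regular approximations \cite{KSVW}. Milton--Briane--Willis showed that the equations of elasticity do not keep their form under such transformations \cite{MBW}. Elastic transformation cloaks therefore use constitutive laws outside the class \eqref{eq:sym}, typically tensors without the minor symmetries \cite{BGM,NS}. The same is true of the near-cloaking theorems in \cite{CDGH,HL}. Yavari--Golgoon identified the balance of angular momentum as an obstruction to exact transformation cloaking in classical elasticity \cite{YG}. Within the class \eqref{eq:sym}, cloaks for selected loads have been designed by numerical optimization \cite{SSY}.

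A second approach is to cancel multipoles by layered coatings. Ammari--Kang--Lee--Lim introduced structures whose generalized polarization tensors vanish up to a given order \cite{AKLL}; see \cite{DLT} for recent results on noncircular conducting layers. Elastic structures with vanishing low-order scattering coefficients were studied, and computed numerically, in \cite{AAHWY,LTWW}. Norris--Parnell related static elastic cloaking to neutrality under uniform loads \cite{NP}. In a different direction, Camar-Eddine--Seppecher proved that, in three dimensions, limits of elastic energies include all nonnegative, lower semicontinuous, objective quadratic functionals \cite{CS}. Approximate cloaks in three dimensions can presumably be derived from their theorem, but a density theorem does not give exact cancellation. We know of no previous perfect cloak satisfying \eqref{eq:sym}, and of no existence proof for EMT-vanishing shells of arbitrary order.

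Here we construct a perfect cloak satisfying \eqref{eq:sym} for every $\CC_0$ and every $a<b$ (Theorem \ref{thm:perfect}). Like the cloak of \cite{GLU}, it has degenerate coefficients; in our case the layers accumulate at the outer sphere. We also construct nondegenerate shells that cancel the EMTs up to any order, and that hide all objects to any prescribed accuracy (Theorem \ref{thm:regular}).

Our starting point is an idea that Cho--Lim used for shape recovery \cite{CL}. They contract the EMTs with polynomial solutions and split each strain into a dilation and a trace-free part. The first variation of the EMTs at a disk then becomes an explicit, solvable system for the Fourier coefficients of the boundary perturbation. We exchange the roles of angle and radius. For a radial perturbation of the moduli, the same splitting gives a triangular system for its moments, so every small error in finitely many EMTs can be removed exactly. To make the error small, we regard the moduli as controls in the radial impedance equation (see \cite{NS2} for this equation) and use semigroup arguments from control theory on Lie groups \cite{JK,JS}.

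Section \ref{sec:pre} introduces the materials and the polynomial solutions. Section \ref{sec:shell} reduces the transmission problem to impedance matrices and computes their first variation. Thin stacks of layers are studied in Section \ref{sec:thin}. The cloaking theorems are stated and proved in Section \ref{sec:cloak}, and Section \ref{sec:end} lists what remains open.

\section{Preliminaries}\label{sec:pre}
\subsection{Radial tensors and blocks}
Put $k=d-1$ and $x=r\omega$ with $|\omega|=1$. For a symmetric matrix $\eps$, set $\eps_r=\omega\cdot\eps\omega$ and $\eps_s=2(\eps\omega-\eps_r\omega)$. Let $\eps_T$ be the compression of $\eps$ to $\omega^\perp$, and let $\eps_T^0$ be its trace-free part, which is zero if $d=2$.

A \emph{radial tensor} on a shell is one of the form
\begin{equation}\label{eq:radial}
\CC\eps:\eps=A(\eps_r-\beta\tr\eps_T)^2+B(\tr\eps_T)^2+\mu_r|\eps_s|^2+2\mu_t|\eps_T^0|^2,
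\end{equation}
where the five coefficients depend only on $r$. On each compact interval of radii, we require them to be bounded and piecewise smooth, with $A,B,\mu_r,\mu_t$ bounded below by a positive constant. The tensor is \emph{regular} if this holds up to the boundary of the shell.

Every radial tensor satisfies \eqref{eq:sym}. The first two terms of \eqref{eq:radial} represent an arbitrary positive definite form in $(\eps_r,\tr\eps_T)$. In particular, $\CC_0$ is radial, with $\mu_r=\mu_t=\mu$.

We usually prescribe the two shear moduli through a continuous, strictly increasing, piecewise linear function $\rho(r)$:
\begin{equation}\label{eq:rho}
\mu_r=\frac{\mu}{\rho'}\Big(\frac\rho r\Big)^{d+1},\qquad \mu_t=\mu\rho'\Big(\frac\rho r\Big)^{d-1}.
\end{equation}

\begin{definition}
A block is a regular radial tensor on a shell $r_-<r<r_+$ that satisfies \eqref{eq:rho} with $\rho(r_\pm)=r_\pm$. Its thickness is $\log(r_+/r_-)$.
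\end{definition}

A dilation of a block is a block of the same thickness. Hence blocks can be placed at any radius and stacked in any order.

\subsection{Polynomial solutions and contracted EMTs}
Let $Y$ run through a real orthonormal basis of spherical harmonics. If $Y$ has degree $l$, put $L=l(l+d-2)$. Denote the gradient on the unit sphere by $\nabla_\omega$. The \emph{spheroidal} and \emph{toroidal modes} of degree $l$ are the fields
\begin{equation}\label{eq:modes}
u(r)Y\omega+v(r)\nabla_\omega Y\qquad\text{and}\qquad rW(r)\tau(\omega),
\end{equation}
respectively. For $d=3$, we take $\tau=L^{-1/2}\omega\times\nabla_\omega Y$ with $l\geq1$. For $d=2$, there is one toroidal mode, with $\tau=(2\pi)^{-1/2}\omega^\perp$, and we assign it degree $1$.

Every field on a shell is the sum of its modes. By the orthogonality of scalar, vector and tensor spherical harmonics, its energy $\int\CC\sg\bu:\sg\bu$ for a radial tensor is the sum of the energies of its modes. The Cartesian components of a mode of degree $l$ involve only spherical harmonics of degrees $l-1$, $l$ and $l+1$.

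Let $p=r^lY$. The background equation has the toroidal solutions $r^l\tau$ and the spheroidal solutions
\begin{equation}\label{eq:poly}
\bH^{(2)}_0=Yx,\qquad \bH_l^{(1)}=\nabla p,\qquad \bH_l^{(2)}=r^2\nabla p-c_l\,p\,x\quad(l\geq1).
\end{equation}
Here $c_l$ is determined by
\[
2\mu(d+2l-2-c_l)+(\lambda+\mu)\delta_l=0,\qquad \delta_l:=2l-(d+l)c_l .
\]
If $\delta_l$ were zero, we would have $2l=(d+l)(d+2l-2)$, which is impossible for $l\ge1$. Setting $\delta_0=d$, we obtain constants $\sigma_l$ such that
\begin{equation}\label{eq:split}
\begin{aligned}
\eps_r(\bH_l^{(1)})&=l(l-1)r^{l-2}Y,&\qquad\nabla\cdot\bH_l^{(1)}&=0,\\
\eps_r(\bH_l^{(2)})&=\sigma_lr^lY,&\nabla\cdot\bH_l^{(2)}&=\delta_lr^lY,\qquad\delta_l\neq0.
\end{aligned}
\end{equation}
By uniqueness for the Dirichlet problem, these polynomials attain all modal boundary values on a sphere. So every mode of a solution in a ball is a combination of them. For $d=2$, they are multiples of the complex polynomial solutions used in \cite{CL}.

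For polynomial background fields $\bH$ and $\bH'$, the \emph{contracted EMT} is
\[
\mathbb{E}(\bH,\bH')=\int_{\p B_R}\big(\bH'\cdot(\CC_0\sg\bu)\omega-\bu\cdot(\CC_0\sg\bH')\omega\big)\,d\sigma,\qquad R>b,
\]
where $\bu$ solves \eqref{eq:main}; compare \cite[Section 2]{CL}. If $\bu=\bH$ outside $B_b$, then $\mathbb{E}(\bH,\bH')=0$ for all $\bH'$ by Green's formula.

\section{Transmission problem for a layered shell}\label{sec:shell}
\subsection{Toroidal modes}
Put $m=(d-2)(L-2)$. A toroidal mode has $\eps_r=\tr\eps_T=0$, and its energy is
\begin{equation}\label{eq:tor}
\int\big(\mu_rr^{d+1}W'^2+m\mu_tr^{d-1}W^2\big)dr
=\mu\int\big(\rho^{d+1}(\p_\rho W)^2+m\rho^{d-1}W^2\big)d\rho,
\end{equation}
where the equality holds under \eqref{eq:rho}. The right side is the energy in the background material. Thus toroidal modes cannot distinguish a block from $\CC_0$. This is the change of variables of \cite{GLU}, applied to a scalar part of the elastic problem.

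\subsection{Spheroidal modes and impedance matrices}
Let $t=\log r$, and let a dot denote $d/dt$. For the spheroidal mode in \eqref{eq:modes}, put $e=ku-Lv$. Then
\[
r\eps_r=\dot uY,\qquad r\tr\eps_T=eY,\qquad r\eps_s=(\dot v+u-v)\nabla_\omega Y,\qquad r\eps_T^0=v(\nabla_\omega^2Y)^0 .
\]
Since $\int|\nabla_\omega Y|^2=L$ and $2\int|(\nabla^2_\omega Y)^0|^2=mL$, the energy is
\[
\int\big(A(\dot u-\beta e)^2+L\mu_r(\dot v+u-v)^2+Be^2+mL\mu_tv^2\big)r^{d-2}dt .
\]
We take $X=(e,v)^T$ as the unknown and write $E_{ij}$ for the $2\times2$ matrix units. The energy becomes
\begin{equation}\label{eq:energy}
\Ec_l(X)=\int\big((\dot X-MX)\cdot P^{-1}(\dot X-MX)+X\cdot QX\big)r^{d-2}dt,
\end{equation}
where
\begin{equation}\label{eq:MPQ}
\begin{gathered}
M=k\beta E_{11}+\frac1k\begin{bmatrix}L&L(L-k)\\-1&k-L\end{bmatrix},\\
P=\frac{k^2}{A}E_{11}+\frac1{\mu_r}\begin{bmatrix}L&-1\\-1&1/L\end{bmatrix},\qquad
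Q=\diag(B,mL\mu_t).
\end{gathered}
\end{equation}
For $l=0$, the unknown is the scalar $X=e$. In that case, here and below, each $2\times2$ matrix is replaced by its $(1,1)$ entry, with $L=0$.

With $F=P^{-1}(\dot X-MX)$, the equilibrium equation is
\begin{equation}\label{eq:ode}
\frac{d}{dt}\begin{bmatrix}X\\F\end{bmatrix}
=\begin{bmatrix}M&P\\Q&-M^T-(d-2)I\end{bmatrix}\begin{bmatrix}X\\F\end{bmatrix}.
\end{equation}
Continuity of $X$ and $F$ at an interface expresses continuity of displacement and traction. For a solution $(X,F)$ and any $\phi\in H^1$, the bilinear energy over $(r_-,r_+)$ is
\begin{equation}\label{eq:green}
\Ec_l(X,\phi)=\big[r^{d-2}F\cdot\phi\big]_{r_-}^{r_+}.
\end{equation}

\begin{lemma}\label{lem:imp}
Let $\CC$ be a radial tensor on $S$. For each $l$ there are symmetric matrices $Z_l(r)$, $a<r<b$, such that the least energy on $(a,r)$ with the end value $X(r)$ prescribed is
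\[
r^{d-2}X(r)\cdot Z_l(r)X(r).
\]
The minimizer is unique. The minimizers are the restrictions of a space of solutions of \eqref{eq:ode} that is independent of $r$ and is characterized by $F=Z_lX$. Moreover, $Z_l>0$ for $l\neq1$, and $Z_1=z_1E_{11}$ with $z_1>0$.
\end{lemma}
\begin{proof}
The energy controls $\dot X-MX$ locally in $L^2$. So the functions of finite energy on $(a,r]$ form a Hilbert space with squared norm $\Ec_l(X)+|X(r)|^2$. Hence the minimizer exists, is unique, and solves \eqref{eq:ode}.

For a minimizer $X$, the functional $\phi\mapsto\Ec_l(X,\phi)$ depends only on $\phi(r)$. Taking $\phi$ to vanish near $a$ and using \eqref{eq:green}, we find
\begin{equation}\label{eq:free}
\Ec_l(X,\phi)=r^{d-2}F(r)\cdot\phi(r)\quad\text{for all $\phi$ of finite energy on }(a,r).
\end{equation}
This gives $F(r)=Z_l(r)X(r)$. The restriction of a minimizer to a smaller radius is a minimizer. Restriction is injective by uniqueness for \eqref{eq:ode}, so it is bijective by counting dimensions.

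Finally, the energy vanishes only on rigid motions. The spheroidal rigid motions are the translations, for which $l=1$, $e=0$ and $v$ is constant.
\end{proof}

We call $Z_l$ the \emph{impedance} and the solutions with $F=Z_lX$ the \emph{free solutions}. We also write $z_0=Z_0$. The polynomials \eqref{eq:poly} define in the same way the impedance $Z_l^0$ of a homogeneous ball. By homogeneity it does not depend on $r$.

For $N\geq1$, let $\Zc_N$ be the vector space of families $(Z_0,\dots,Z_N)$ of symmetric matrices with $Z_1=z_1E_{11}$. Let $\Zc_N^+$ be the open subset with the positivity properties of Lemma \ref{lem:imp}.

A block has \emph{transfer matrices} $\Phi=(\Phi_0,\dots,\Phi_N)$, which carry $(X,F)$ from its inner to its outer radius. They are unchanged by dilation of the block, and they multiply when blocks are stacked. The block acts on impedances by
\begin{equation}\label{eq:action}
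\Phi[Z]_l=(\Phi_l^{21}+\Phi_l^{22}Z_l)(\Phi_l^{11}+\Phi_l^{12}Z_l)^{-1}.
\end{equation}
This maps $\Zc_N^+$ into itself. To see this, repeat the proof of Lemma \ref{lem:imp} with $r_-^{d-2}X\cdot Z_lX$ in place of the energy inside $r_-$. A layer of $\CC_0$ fixes $Z^0$.

\subsection{First variation at the homogeneous ball}
The next lemma is the radial counterpart of the first-variation formulas in \cite[Section 5]{CL}.

\begin{lemma}\label{lem:correct}
Let $N\geq1$ and $h>0$. There is an open neighborhood $\mathcal U$ of $Z^0$ in $\Zc_N^+$ such that each $Z\in\mathcal U$ is mapped exactly to $Z^0$ by some block of thickness $h$ with $\frac12\CC_0\leq\CC\leq2\CC_0$.
\end{lemma}
\begin{proof}
On $e^{-h}<r<1$, set
\[
\CC\eps:\eps=\CC_0\eps:\eps+\xi_1\eps_r^2+2\xi_2\eps_r\tr\eps+\xi_3(\tr\eps)^2,
\]
where the $\xi_j$ are polynomials in $r^2$ of degree at most $N$. For small $\xi$, this changes only $A$, $B$ and $\beta$, so it defines a block with $\rho=r$. The outgoing impedance $\mathcal F(Z,\xi)\in\Zc_N$ is smooth near $(Z^0,0)$, and $\mathcal F(Z^0,0)=Z^0$.

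The derivative of the least energy with respect to $\xi$ is the added energy, evaluated on the unperturbed minimizer. Put
\[
m_j(n)=\int_{e^{-h}}^1\xi_j(r)\,r^{2n+d-1}dr,\qquad 0\leq n\leq N.
\]
Let $\Delta_l^{ij}$ be the $l$-th component of $\p_\xi\mathcal F(Z^0,0)\xi$, evaluated as a bilinear form on the boundary values of $\bH_l^{(i)}$ and $\bH_l^{(j)}$. By \eqref{eq:split},
\begin{align*}
\Delta_l^{11}&=l^2(l-1)^2\,m_1(l-2),&&2\leq l\leq N,\\
\Delta_l^{12}&=l(l-1)\big(\sigma_lm_1(l-1)+\delta_lm_2(l-1)\big),&&2\leq l\leq N,\\
\Delta_l^{22}&=\sigma_l^2m_1(l)+2\sigma_l\delta_lm_2(l)+\delta_l^2m_3(l),&&0\leq l\leq N.
\end{align*}
These entries are coordinates on $\Zc_N$, since $\bH_1^{(1)}$ is a translation.

The moments $m_j(n)$ can be prescribed freely, because the Gram matrix of $1,r^2,\dots,r^{2N}$ is invertible. As $\delta_l\ne0$, we can solve the three lines in turn for $m_1$, $m_2$ and $m_3$. Thus $\p_\xi\mathcal F(Z^0,0)$ is onto, and the implicit function theorem gives the claim.
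\end{proof}

\section{Thin blocks}\label{sec:thin}
Fix $N\geq1$. Let $\Sc_N$ be the set of limits of the families $(\Phi_0,\dots,\Phi_N)$ along sequences of blocks whose thickness tends to zero. It is closed under products by stacking, and it is a closed set by a diagonal argument.

\subsection{Limits of transfer matrices}
For an invertible matrix $G$, write $\widehat G=\diag(G,G^{-T})$. Define
\[
G_\gamma=\diag(\gamma,1),\qquad V_l^+=\frac{L(L-k)}kE_{12},\qquad V_l^-=-\frac1kE_{21}.
\]

\begin{lemma}\label{lem:elements}
For all $\gamma>0$ and $s>0$, the set $\Sc_N$ contains the families whose $l$-th members are
\[
\widehat{G_\gamma},\qquad
\begin{bmatrix}I&0\\sE_{11}&I\end{bmatrix},\qquad
\begin{bmatrix}I&sLE_{11}\\0&I\end{bmatrix},\qquad
\widehat{\exp(sV_l^+)},\qquad\widehat{\exp(sV_l^-)}.
\]
\end{lemma}

We call the first three elements a \emph{gear}, a \emph{membrane} and a \emph{slip}. By \eqref{eq:action}, $\widehat G$, a membrane and a slip act, respectively, by
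\begin{equation}\label{eq:three}
Z_l\mapsto G^{-T}Z_lG^{-1},\qquad Z_l\mapsto Z_l+sE_{11},\qquad Z_l\mapsto Z_l(I+sLE_{11}Z_l)^{-1}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:elements}]
We use continuous dependence for linear equations in the following form. Suppose that the thickness of a layer, multiplied by the coefficient matrix of \eqref{eq:ode}, converges uniformly to a constant matrix. Then the transfer matrix converges to the exponential of that matrix.

Take a layer of thickness $h\to0$ with $\rho=r$. The choice $A=B=1$, $\beta=(\log\gamma)/(kh)$ gives the gear. This limit is the same for any shear moduli that stay bounded above and below. The choice $A=1$, $B=s/h$, $\beta=0$ gives the membrane.

For the other elements, we use four consecutive layers, starting at $r=1$, with radial widths $h',h,h',h$. The slopes of $\rho$ in them are $1,\kappa,1,2-\kappa$, where $0<\kappa\leq1$. So the four layers form a block.
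\begin{itemize}
\item The first and third layers have $A=B=1$, and $\beta$ is a constant with $k\int\beta\,dt=\log\gamma$ and $-\log\gamma$, respectively.
\item The second layer has $A=h^{-2}$, $B=h^2$ and $\beta=0$.
\item The fourth layer has $A=B=1$ and $\beta=0$.
\end{itemize}
We let $h'\to0$ first and then $h\to0$, with $\gamma$ and $\kappa$ depending on $h$.

The fourth layer has bounded coefficients in \eqref{eq:ode}, so its transfer matrix tends to $I$. After the first limit, the other three layers give the transfer matrix of the second layer conjugated by $\widehat{G_\gamma}$. This amounts to replacing $M,P,Q$ in that layer by
\[
M'=G_\gamma^{-1}MG_\gamma=\gamma^{-1}V_l^++\gamma V_l^-+O(1),\qquad P'=G_\gamma^{-1}PG_\gamma^{-1},\qquad Q'=G_\gamma QG_\gamma .
\]
The thickness of the second layer is $h+O(h^2)$.

Choose $\kappa=h^2$. Then \eqref{eq:rho} and \eqref{eq:MPQ} give $P,Q=O(h^2)$. For both $\gamma=h/s$ and $\gamma=s/h$, it follows that $hP'\to0$ and $hQ'\to0$. In the first case $hM'\to sV_l^+$, and in the second $hM'\to sV_l^-$. This gives the last two elements.

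Finally, choose $\kappa=1$ and $\gamma^2=h/(\mu s)$. Then $\mu_r=\mu_t=\mu$, and we have $hM'\to0$, $hQ'\to0$ and $hP'\to sLE_{11}$. This gives the slip.
\end{proof}

\subsection{Action on a single mode}
\begin{lemma}\label{lem:select}
Let $N\geq2$ and $G\in SL_2(\R)$. Then $(I,\dots,I,\widehat G)\in\Sc_N$.
\end{lemma}
\begin{proof}
\emph{Step 1: the degrees $2,\dots,N$.} Let $\Gamma=SL_2(\R)^{N-1}$ and $V^\pm=(V_l^\pm)_{l=2}^N$. Let $\Sigma\subset\Gamma$ be the set of finite products of the elements $\exp(sV^\pm)$ with $s\geq0$. We claim that $\Sigma=\Gamma$.

The numbers $\nu_l=L(L-k)/k^2$, $2\leq l\leq N$, are positive and distinct. We have
\[
[V^+,V^-]_l=-\nu_l\diag(1,-1).
\]
Bracketing with this element multiplies the $l$-th component of $V^\pm$ by $\mp2\nu_l$. By the Vandermonde determinant, the Lie algebra generated by $V^\pm$ contains $E_{12}$ and $E_{21}$ in each factor separately. So it is the whole Lie algebra of $\Gamma$.

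By Trotter's formula, the closed semigroup $\overline\Sigma$ contains $\exp(sV)$ for $s\geq0$, where $V=V^++V^-$. The $l$-th component of $V$ has eigenvalues $\pm i\sqrt{\nu_l}$. Thus $\{\exp(sV)\}_{s\in\R}$ is relatively compact, and there are $s_j\to\infty$ with $\exp(s_jV)\to I$. It follows that
\[
\exp(-sV)=\lim_j\exp((s_j-s)V)\in\overline\Sigma .
\]
Since $-V^\pm=V^\mp-V$, Trotter's formula now gives $\exp(sV^\pm)\in\overline\Sigma$ for all real $s$. Hence $\overline\Sigma$ contains the closed subgroup generated by these elements, which is the connected group $\Gamma$.

We next use the accessibility theorem \cite{JS,Kr}: if finitely many elements generate the Lie algebra of a Lie group, then the finite products of their exponentials with nonnegative times form a set with nonempty interior. Let $O\subset\Sigma$ be nonempty and open. For $g\in\Gamma$, the open set $O^{-1}g$ meets the dense set $\Sigma$. So $g\in O\Sigma\subset\Sigma$, and the claim follows.

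\emph{Step 2: the degrees $0$ and $1$.} The products in Step 1 act trivially in degree $0$. In degree $1$ we have $L=k$ and $V_1^+=0$, so they act by $I+\alpha E_{21}$ for some real $\alpha$. It remains to remove $\alpha$.

Let $\mathcal T$ be the set of $(\alpha,G)\in\R\times SL_2(\R)$ for which $\Sc_N$ contains the family equal to $\widehat{I+\alpha E_{21}}$ in degree $1$, to $\widehat G$ in degree $N$, and to $I$ otherwise. This is a closed semigroup. By Step 1 and Lemma \ref{lem:elements}, it projects onto $SL_2(\R)$. Conjugation by a gear shows that
\begin{equation}\label{eq:conj}
(\alpha,G)\in\mathcal T\quad\Longrightarrow\quad(\gamma\alpha,\,G_\gamma^{-1}GG_\gamma)\in\mathcal T\quad\text{for all }\gamma>0.
\end{equation}
Letting $\gamma\to0$, we get $(0,G)\in\mathcal T$ for every diagonal $G\in SL_2(\R)$.

Let $E$ be one of $\pm E_{12},\pm E_{21}$, and choose $\alpha$ with $(\alpha,I+E)\in\mathcal T$. Conjugating by the diagonal elements just found gives $(\alpha,I+sE)\in\mathcal T$ for all $s>0$, with the same $\alpha$. Now \eqref{eq:conj} multiplies $\alpha$ by $\gamma$ and $s$ by $\gamma^{\pm1}$. As $s$ is arbitrary, we have $(\gamma\alpha,I+sE)\in\mathcal T$ for all $\gamma,s>0$. Hence $(0,I+sE)\in\mathcal T$. Every element of $SL_2(\R)$ is a product of matrices $I+sE$, which proves the lemma.
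\end{proof}

\begin{lemma}\label{lem:steer}
\begin{enumerate}
\item[(i)] For each $Z\in\Zc_1^+$, there is $\Phi\in\Sc_1$ with $\Phi[Z]=Z^0$.
\item[(ii)] For $N\geq2$, $Z\in\Zc_N^+$ and $\eta>0$, there is $\Phi\in\Sc_N$ such that $\Phi[Z]_N=Z_N^0$ and $\|\Phi_l-I\|<\eta$ for all $l<N$.
\end{enumerate}
In both cases the inverses in \eqref{eq:action} exist.
\end{lemma}
\begin{proof}
(i) We first show that $z_1^0<z_0^0$. Since $Z_l^0$ does not depend on $r$, \eqref{eq:ode} gives
\[
Q-(M^T+(d-2)I)Z_l^0-Z_l^0M-Z_l^0PZ_l^0=0
\]
with the background coefficients. Put $\psi(z)=B-(2k\beta+d-2)z-k^2z^2/A$. For $l=0$ and $l=1$, the equation reads
\[
\psi(z_0^0)=0,\qquad\psi(z_1^0)=2z_1^0+k(z_1^0)^2/\mu>0.
\]
As $\psi$ is concave and $\psi(0)>0$, we get $z_1^0<z_0^0$.

Now apply a membrane so strong that $z_0/z_1<z_0^0/z_1^0$ afterwards. A slip fixes $z_0$ and replaces $z_1$ by $z_1/(1+skz_1)$, so a suitable slip makes the two ratios equal. A gear divides both numbers by $\gamma^2$, and a suitable gear brings them to $(z_0^0,z_1^0)$.

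(ii) By Lemma \ref{lem:select} and \eqref{eq:three}, we can replace $Z_N$ by any positive definite matrix with the same determinant, while acting as the identity in lower degrees. So it suffices to correct the determinant.

A membrane multiplies $\det Z_N$ by $1+s(Z_N^{-1})_{11}$, and a slip divides it by $1+sL(Z_N)_{11}$. Fix $s>0$ so small that both elements are within $\eta$ of $I$ in all degrees $l<N$. If $\det Z_N\neq\det Z_N^0$, first replace $Z_N$ by a diagonal matrix with the same determinant. Its $(1,1)$ entry is arbitrary, so we can choose it such that the membrane or the slip produces the determinant $\det Z_N^0$. Apply that element, and then move the result to $Z_N^0$. In degrees $l<N$, only the membrane or the slip has acted.

Each element used maps the graph of an impedance onto the graph of an impedance. Therefore the inverses in \eqref{eq:action} exist.
\end{proof}

\section{Elastostatic cloaking}\label{sec:cloak}
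Throughout this section, $\Omega$ is a bounded Lipschitz domain containing $\overline{B_b}$. For $g\in H^{1/2}(\p\Omega)^d$, let $\bu_0$ be the solution in the homogeneous body $\Omega$ with $\bu_0=g$ on $\p\Omega$, and let $\Lambda_0g$ be its traction. We write $E_0$ for the $\CC_0$-energy over $\Omega$, and $E_{\rm ext}$ for that over $\Omega\setminus\overline{B_b}$. For a field $f$ on $\p B_b$, let $q_0(f)$ be the energy of the $\CC_0$-solution in $B_b$ with boundary value $f$.

\subsection{Successive matching of the impedances}
Fix $r_1\in(a,b)$, and set
\[
h_N=2^{-N}\log(b/r_1),\qquad r_{N+1}=r_Ne^{h_N}.
\]
Then $r_N$ increases to $b$.

\begin{lemma}\label{lem:stages}
Let a radial tensor be given on $a<r\leq r_1$. It can be extended to $S$ by one block on each shell $r_N<r<r_{N+1}$ so that the following hold.
\begin{enumerate}
\item[(i)] $Z_l(r_{N+1})=Z_l^0$ for $0\leq l\leq N$.
\item[(ii)] The $N$-th block starts with a sub-block $J_N$ of thickness at most $2^{-N}h_N$. On the rest of the block, $\frac12\CC_0\leq\CC\leq2\CC_0$.
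\item[(iii)] For $N\geq2$, the transfer matrices of $J_N$ satisfy $\|\Phi_l-I\|<2^{-N}$ for $l<N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the tensor has been defined up to $r_N$, and let $Z\in\Zc_N^+$ be its impedance there. Let $\mathcal U$ be given by Lemma \ref{lem:correct} with $h=h_N/2$.

There is $\Phi\in\Sc_N$ with $\Phi[Z]\in\mathcal U$ that satisfies the inequalities in (iii). For $N=1$, this is Lemma \ref{lem:steer}(i). For $N\geq2$, it is Lemma \ref{lem:steer}(ii) with $\eta$ small, because $Z_l=Z_l^0$ for $l<N$ by induction.

These conditions persist for the transfer matrices of all blocks close enough to $\Phi$. So they hold for an actual block $J_N$ of thickness at most $2^{-N}h_N$. Place $J_N$ at $r_N$, and follow it by the block from Lemma \ref{lem:correct}. Fill the remaining space up to $r_{N+1}$ with $\CC_0$, which fixes $Z^0$.
\end{proof}

\subsection{A perfect cloak}
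Since the layers accumulate at $\p B_b$, we must say how the shell is bonded to the background. Recall that a function of $r$ has an \emph{approximate limit} as $r\uparrow b$ if it converges along a set of radii of density one at $b$. Such a limit is unique.

\begin{definition}\label{def:sol}
A field $\bu$ is admissible if
\begin{enumerate}
\item[(a)] it belongs to $H^1(\Omega\setminus\overline{B_b})$ and to $H^1_{\rm loc}(S)$, and has finite energy;
\item[(b)] as $r\uparrow b$, each of its modal coefficients has an approximate limit, equal to the corresponding coefficient of its exterior trace on $\p B_b$.
\end{enumerate}
A finite-energy solution with data $g$ is a minimizer of the energy among admissible fields equal to $g$ on $\p\Omega$.
\end{definition}

No condition is imposed on $\p B_a$, which is therefore free of traction.

\begin{theorem}\label{thm:perfect}
Let $d\in\{2,3\}$, $\mu>0$, $d\lambda+2\mu>0$ and $0<a<b$. There is a radial tensor $\CC$ on $S$, in particular one satisfying \eqref{eq:sym}, with the following properties.
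\begin{enumerate}
\item[(i)] The approximate limits in Definition \ref{def:sol} exist for every field of finite energy in $S$.
\item[(ii)] For every $\Omega$ and every $g\in H^{1/2}(\p\Omega)^d$, there is a unique finite-energy solution $\bu$, and
\[
\bu=\bu_0\quad\text{in }\Omega\setminus\overline{B_b}.
\]
\end{enumerate}
Thus the displacement-to-traction map of the cloaked cavity is $\Lambda_0$, and all its contracted EMTs vanish.
\end{theorem}

\begin{proof}
On $a<r\leq r_1$, give $A$, $B$ and $\beta$ their background values, and define the shear moduli by \eqref{eq:rho}. If $d=2$, take $\rho=r$. If $d=3$, take $\rho$ linear with $\rho(a)=0$ and $\rho(r_1)=r_1$. Extend this tensor by Lemma \ref{lem:stages}. Let $\Rc$ be the set of radii in $[r_1,b)$ that are not interior to any $J_N$. It contains every $r_N$ and has density one at $b$.

\emph{Step 1: limits at $b$.} Fix a spheroidal mode. The coefficients of \eqref{eq:ode} are bounded on $\Rc$. The transfer matrices across the $J_N$ differ from $I$ by a summable sequence. Hence the fundamental matrix of \eqref{eq:ode} converges along $\Rc$, as $r\uparrow b$, to an invertible matrix.

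Choose solutions $(X^j,F^j)$ for which $X^j$ tends to $0$ and $F^j$ tends to the $j$-th coordinate vector. By \eqref{eq:green}, they have finite energy on $(r_1,b)$. Let $\phi$ have finite energy. Then \eqref{eq:green} and the Cauchy--Schwarz inequality show that $F^j(r)\cdot\phi(r)$ converges as $r\uparrow b$. Therefore $\phi$ has a limit $\phi(b)$ along $\Rc$.

For a toroidal mode of finite energy, \eqref{eq:tor} shows that $W$ is an $H^1$ function of $\rho$ near $b$. This proves (i).

\emph{Step 2: the least energy of each mode.} A free solution satisfies $F=Z_l^0X$ at $r_N$ for all large $N$. By Step 1, for each vector $X_b$ there is exactly one free solution with $X(b)=X_b$, and it has $F(b)=Z_l^0X_b$. Letting $r=r_N\to b$ in \eqref{eq:free}, we find that every $\phi$ of finite energy with $\phi(b)=X_b$ satisfies
\[
\Ec_l(\phi)=b^{d-2}X_b\cdot Z_l^0X_b+\Ec_l(\phi-X)\quad\text{on }(a,b).
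\]
The last term vanishes only if $\phi-X$ is a rigid motion with limit zero, that is, only if $\phi=X$. So the mode has a unique minimizer, whose energy is the same as in the homogeneous ball.

The same is true of toroidal modes. If $d=3$, then $\rho$ maps $(a,b)$ onto $(0,b)$. By \eqref{eq:tor}, the minimizer is a multiple of $\rho^{l-1}$, since the other solution $\rho^{-l-2}$ has infinite energy. If $d=2$, the minimizer is a rigid rotation, as in the homogeneous disk.

\emph{Step 3: summation.} Let $f\in H^{1/2}(\p B_b)^d$. By Step 2, every field in $S$ whose modal limits are those of $f$ has energy at least $q_0(f)$. Equality holds only if each of its modes is the minimizer.

The sum of these minimizers converges in $H^1_{\rm loc}(S)$. Indeed, their energies add up to $q_0(f)$, and the modes of degree $l\geq2$ are orthogonal to rigid motions, so Korn's inequality applies on each compact subshell. Hence the least energy in $S$ is $q_0(f)$, and exactly one field attains it.

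The problem therefore reduces to minimizing $E_{\rm ext}(\bu)+q_0(\bu|_{\p B_b})$ over exterior fields with data $g$. This is the problem for the homogeneous body. Its unique minimizer is the restriction of $\bu_0$, which proves (ii).
\end{proof}

\subsection{Cloaks with bounded moduli}
For regular tensors, admissible fields are simply $H^1$ fields. We denote the displacement-to-traction map on $\p\Omega$ by $\Lambda$, and we use the operator norm from $H^{1/2}$ to $H^{-1/2}$. Let $R=\operatorname{dist}(0,\p\Omega)$, and fix $\theta\in(b/R,1)$.

\begin{theorem}\label{thm:regular}
Let $d$, $\lambda$, $\mu$, $a$ and $b$ be as in Theorem \ref{thm:perfect}.
\begin{enumerate}
\item[(i)] For every $N\geq2$, there is a regular radial tensor on $S$ such that the solution of \eqref{eq:main} equals $\bH$ outside $B_b$ for every polynomial background field $\bH$ of degree less than $N$. In particular, $\mathbb{E}(\bH,\bH')=0$ for all such $\bH$ and all $\bH'$. Moreover,
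\[
\|\Lambda-\Lambda_0\|\leq C\theta^{2N},
\]
where $C$ depends only on $\Omega$, $b$, $\theta$ and $\CC_0$.
\item[(ii)] For every $\epsilon>0$, there is a regular radial tensor on $S$ such that $\|\Lambda-\Lambda_0\|\leq\epsilon$ whenever $B_a$ is filled with an elastic object bonded to the shell. The object may have any bounded, measurable, uniformly positive elasticity tensor, and the shell does not depend on it.
\end{enumerate}
\end{theorem}

We prove the theorem after the following estimate, which needs no information about the impedances of high degree. Let $\Pi_N$ be the projection onto modes of degree at most $N$.

\begin{lemma}\label{lem:tail}
Let $q(f)$ be the least energy, for the boundary value $f$, of a structure occupying $B_b$. Let $\eta\geq0$, and assume that
\[
q(f)\geq q_0(\Pi_Nf)\quad\text{for all }f,\qquad q(f)\leq q_0(f)+\eta\|f\|_{L^2}^2\quad\text{if }f=\Pi_Nf.
\]
Then $\|\Lambda-\Lambda_0\|\leq C(\theta^{2N}+\eta)$, with $C$ as in Theorem \ref{thm:regular}.
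\end{lemma}
\begin{proof}
Let $\|g\|_{H^{1/2}}=1$, and put $\bu_>=(I-\Pi_N)\bu_0$ in $B_R$. Choose $b<b'<b''<R_1<R_2<R$ with $b''/R_1\leq\theta$. If $\bu_l$ is a spheroidal mode of $\bu_0$ of degree $l$, then $r^{1-l}\bu_l(r\omega)$ is affine in $r^2$ by \eqref{eq:poly}. Thus, with $L^2$ norms on the unit sphere,
\[
\|\bu_l(r\,\cdot)\|\leq C(r/R_1)^{l-1}\big(\|\bu_l(R_1\,\cdot)\|+\|\bu_l(R_2\,\cdot)\|\big),\qquad r\leq R_1.
\]
Toroidal modes satisfy the same bound. Summing the squares over $l>N$ gives $\|\bu_>\|_{L^2(B_{b''})}\leq C\theta^N$. Interior estimates then give $\|\bu_>\|_{H^1(B_{b'})}\leq C\theta^N$.

The quantity $\langle\Lambda g,g\rangle$ is the minimum of $E_{\rm ext}(\bu)+q(\bu|_{\p B_b})$. For an upper bound, take $\bu=\bu_0-\chi\bu_>$, where $\chi\in C_c^\infty(B_{b'})$ equals $1$ on $B_b$. Since $\bu_0$ is $E_0$-orthogonal to $H_0^1(\Omega)^d$,
\[
\langle\Lambda g,g\rangle\leq E_0(\bu_0-\chi\bu_>)+C\eta\leq\langle\Lambda_0g,g\rangle+C(\theta^{2N}+\eta).
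\]

For a lower bound, take any exterior field $\bu$ with data $g$, and extend it into $B_b$ as a $\CC_0$-solution. Write the extension as $\bu_0+\bw$ with $\bw\in H_0^1(\Omega)^d$. Let $f_>$ and $w_>$ be the images under $I-\Pi_N$ of the traces of $\bu_0$ and $\bw$ on $\p B_b$. Then
\begin{align*}
E_{\rm ext}(\bu)+q(\bu|_{\p B_b})&\geq E_0(\bu_0+\bw)-q_0(f_>+w_>)\\
&\geq\langle\Lambda_0g,g\rangle+E_{\rm ext}(\bw)-q_0(f_>)-2\sqrt{q_0(f_>)q_0(w_>)}.
\end{align*}
Korn's inequality and the trace theorem in $\Omega\setminus\overline{B_b}$ give $q_0(w_>)\leq CE_{\rm ext}(\bw)$. Since $q_0(f_>)\leq C\theta^{2N}$, the last line is at least $\langle\Lambda_0g,g\rangle-C\theta^{2N}$. The operator $\Lambda-\Lambda_0$ is symmetric, so the two bounds prove the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:regular}]
(i) We first choose a regular tensor on $(a,r_1)$ for which the toroidal modes of degree at most $N$ have the same least energies as in the homogeneous ball $B_{r_1}$. In degree $1$ both energies are zero. So for $d=2$ we take $\CC_0$.

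For $d=3$, keep the background values of $A$, $B$ and $\beta$. Use \eqref{eq:rho} with $\rho$ linear, $\rho(a)=\rho_0\in(0,r_1/2)$ and $\rho(r_1)=r_1$. Where $\rho>r_1/2$, multiply $\mu_t$ by $1+\xi(\rho)$, with $\xi$ a small polynomial in $\rho^2$ of degree at most $N$.

Let $\zeta_l$, $2\leq l\leq N$, be the least toroidal energy with $W(r_1)=1$. It depends smoothly on $\xi$ and on the corresponding least energy of the part $\rho_0<\rho<r_1/2$. As $\rho_0\to0$, the latter tends to its value for a full ball, as the solutions $\rho^{l-1}$ and $\rho^{-l-2}$ show. At this limit and at $\xi=0$, the derivative of $\zeta_l$ in the direction $\xi$ is
\[
\mu(L-2)\,r_1^{2-2l}\int_{r_1/2}^{r_1}\xi(\rho)\rho^{2l}\,d\rho .
\]
These functionals are independent. By the implicit function theorem, for small $\rho_0$ there is a $\xi$ for which every $\zeta_l$ takes its background value.

Now apply Lemma \ref{lem:stages}, keep the first $N$ blocks, and put $\CC=\CC_0$ for $r>r_{N+1}$. The resulting tensor is regular. By Lemma \ref{lem:stages}(i) and \eqref{eq:tor}, each mode of degree at most $N$ has the same least energy, and hence the same traction on $\p B_b$, as in the homogeneous ball.

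A polynomial field $\bH$ of degree less than $N$ contains only such modes. So $\bH$ outside $B_b$, continued into $S$ by the modal minimizers, solves \eqref{eq:main}. The bound on $\Lambda-\Lambda_0$ follows from Lemma \ref{lem:tail} with $\eta=0$.

(ii) Fix $a'\in(a,b)$, and use the tensor from (i) on $a'<r<b$. On $a<r<a'$, put $\CC=s\CC_0$ with $s>0$. Let $q$ be the least energy in $B_b$ with an arbitrary object in $B_a$. Discarding the energy in $B_{a'}$ gives $q(f)\geq q_0(\Pi_Nf)$.

If $f=\Pi_Nf$, take the minimizer on $a'<r<b$ with a free inner boundary. Extend it, by a fixed linear extension operator, to an $H^1$ field that vanishes on $B_a$. This gives
\[
q(f)\leq q_0(f)+sC_N\|f\|_{L^2}^2,
\]
where $C_N$ depends neither on $s$ nor on the object. Lemma \ref{lem:tail} yields $\|\Lambda-\Lambda_0\|\leq C(\theta^{2N}+sC_N)$. Choose $N$ large and then $s$ small.
\end{proof}

\begin{remark}
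Lemma \ref{lem:tail} also applies, with $\eta=0$, to the cloak of Theorem \ref{thm:perfect} with all layers beyond $r_{N+1}$ replaced by $\CC_0$. These truncations are bonded to the background in the ordinary sense, and their displacement-to-traction maps converge to $\Lambda_0$ at the rate $\theta^{2N}$. Thus Definition \ref{def:sol} gives the same boundary measurements as the limit of the truncated structures.
\end{remark}

\section{Conclusion}\label{sec:end}
The symmetries of classical elasticity obstruct cloaking by a change of variables, but they do not obstruct static cloaking itself. In two and three dimensions, a radial shell of any thickness can cancel all EMTs of a cavity. Shells with bounded moduli can cancel the EMTs up to any order and hide arbitrary objects to any accuracy.

The proof gives no useful bound on the number of layers or on the contrast needed for a given order. It also leaves open whether a perfect cloak can be nondegenerate at its outer boundary, whether concentric isotropic layers suffice in a thin shell, and what happens at nonzero frequency.

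\end{document}
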